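# A Lyapunov function for the affine and Yamabe flows on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ni and Zhu proved that the one-dimensional Yamabe flow and the normalized affine flow exist for all time and converge exponentially to metrics of constant curvature. We deduce both theorems from one differential inequality, valid from time zero for all admissible initial data. Apart from the standard local theory of parabolic equations, the proof uses only integration by parts, Fourier series and the Cauchy–Schwarz inequality. It also gives explicit constants.

## 1. Introduction

Let $S^1=\mathbb R/2\pi\mathbb Z$, with coordinate $\theta$ and $'=\partial_\theta$. For smooth $u>0$, the metric $g=u^{-4}d\theta^2$ has length element $d\sigma=u^{-2}d\theta$ and *$\alpha$-scalar curvature*
$$R^\alpha=u^3(\alpha u''+u).$$
Write $\langle\,\cdot\,\rangle$ for the mean value with respect to $d\sigma$. We study the flow
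$$\partial_t g=\big(\langle R^\alpha\rangle-R^\alpha\big)\,g. \tag{1}$$

For $\alpha=4$ this is the one-dimensional Yamabe flow. For $\alpha=1$ one imposes the closing condition
$$\int_0^{2\pi}e^{i\theta}u^{-3}\,d\theta=0. \tag{2}$$
Then $u^{-3}$ is the radius of curvature of a closed convex plane curve, $\sigma$ is its affine arc length, and $R^1$ is its affine curvature. In this case (1) is the affine curve shortening flow, normalized to have constant affine length.

**Theorem.** *Let $g_0=u_0^{-4}d\theta^2$ be a smooth metric of length $2\pi$. Suppose that $\alpha=4$, or that $\alpha=1$ and $u_0$ satisfies (2). Then (1) has a unique smooth solution $g(t)=u(t)^{-4}d\theta^2$ on $[0,\infty)$ with $g(0)=g_0$. There is a smooth metric $g_\infty=u_\infty^{-4}d\theta^2$ with $R^\alpha\equiv1$ such that*
$$\|\log u(t)-\log u_\infty\|_{L^\infty(S^1)}\le Ce^{-t/8}\qquad\text{for all }t\ge0 .$$
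*In particular, $g(t)\to g_\infty$ exponentially fast in $L^\infty(S^1)$.*

This is Theorems 1 and 2 of Ni and Zhu [9], with an explicit rate. The length $2\pi$ is their normalization and can always be arranged by scaling.

### Previous results

Sapiro and Tannenbaum [11] showed that the affine flow shrinks convex curves to elliptical points. Andrews [1] proved smooth convergence of the rescaled affine normal flow to an ellipsoid in every dimension. A textbook account, including exponential convergence, is in [3, Ch. 16]. For related centro-affine flows of symmetric curves, Ivaki [6] obtained convergence modulo $SL(2)$ from affine isoperimetric inequalities.

The proof in [9] starts from two sharp inequalities established in [10]. It obtains global existence from the maximum principle and a blow-up argument, and decay of the curvature oscillation from an $L^p$ iteration. For $\alpha=4$ it also uses moving planes and Simon's convergence theorem. For $\alpha=1$ it uses monotonicity of the area, an $SL(2)$ normalization and compactness. In both cases, Kazdan–Warner identities then give a spectral gap near the limit.

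All the earlier proofs that I know first find a limit by compactness, and only then obtain a rate by working near that limit.

### What is new

Put $f=R^\alpha-\langle R^\alpha\rangle$ and
$$\delta=1-\langle R^\alpha\rangle,\qquad F=\langle f^2\rangle,\qquad M=\max|f|.$$
The proof has two steps.

1. Every metric allowed in the Theorem satisfies $0\le\delta\le\frac32F$, with no smallness assumption.
2. Consequently, in the time $\tau=t/4$, the quantity $H=(1+F)e^{18\delta}-1$ is nonnegative and satisfies
$$\frac{dH}{d\tau}+H+\frac14M^2\le0 .$$

Since $|\partial_\tau\log u|\le M$, integrating this inequality gives the a priori bound, the limit and the rate together, with $C=2\sqrt{H(0)}$. No compactness argument, $SL(2)$ normalization, classification of steady states or linearization is needed.

I have not found the bound $\delta\le\frac32F$ or the function $H$ in the literature. The other ingredients are known.

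- The evolution equations (7) and (8) are in [9]. They are rederived below.
- The bound $\delta\ge0$ is the sharp inequality of [10]. We reprove it by combining the idea of the affine Wirtinger inequality of Andrews [2] with a test function of the kind used by Benguria and Loss [4] (see also [5]).
- Bounding a geometric deficit from above by Fourier series goes back to Hurwitz. Nagasawa and Nakamura [8] apply Euclidean inequalities of this kind to curve flows.

Sections 2–4 contain the whole proof. Section 5, which the Theorem does not need, improves the rate.

## 2. Preliminaries

**Reduction to $\alpha=1$.** Given $u$, put $U(\theta)=u(2\theta)$. The $1$-curvature of $U$ at $\theta$ equals the $4$-curvature of $u$ at $2\theta$, and lengths and mean values are unchanged. So the solutions of (1) with $\alpha=4$ correspond exactly to the $\pi$-periodic solutions with $\alpha=1$. A $\pi$-periodic function satisfies (2) automatically, and by uniqueness the flow preserves $\pi$-periodicity. It therefore suffices to treat $\alpha=1$.

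From now on $\kappa=R^1=u^3(u''+u)$, so that
$$\kappa=1-\delta+f,\qquad \langle f\rangle=0 .$$
With a dot denoting $\partial_\tau$ at fixed $\theta$, the flow is
$$\dot u=fu. \tag{3}$$
Since $\partial_\sigma=u^2\partial_\theta$, every smooth function $y$ satisfies
$$y_{\sigma\sigma}+\kappa y=u^3\big((uy)''+uy\big). \tag{4}$$

**The hypotheses are preserved.** By (3), $\partial_\tau(d\sigma)=-2f\,d\sigma$, so the length stays equal to $2\pi$. Also
$$\partial_\tau u^{-3}=-3(u''+u)+3\langle\kappa\rangle u^{-3}.$$
Hence the integral $I$ in (2) satisfies $\dot I=3\langle\kappa\rangle I$, and it stays zero.

**Local theory.** We quote one standard fact, which [9] also uses. For smooth positive initial data on $S^1$, the equation
$$v_s=v^4(v''+v)$$
has a unique smooth positive solution for a short time, and the solution continues as long as $\log v$ stays bounded. This is the usual theory of uniformly parabolic quasilinear equations [7, Ch. V], since $w=v^{-3}$ solves $w_s=(w^{-4/3}w')'-3w^{-1/3}$.

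Equation (3) is transformed into this equation by
$$v=\lambda u,\qquad ds=\lambda^{-4}d\tau,\qquad \lambda=\exp\int_0^\tau\langle\kappa\rangle .$$
Conversely, given $v$, one recovers $\lambda$ by requiring $v/\lambda$ to define a metric of length $2\pi$. Thus:

> **(L)** Equation (3) has a unique smooth positive solution on a maximal interval $[0,T)$. If $\log u$ and $\delta$ are bounded on $[0,T)$, then $T=\infty$.

## 3. The deficit inequality

**Lemma.** *If $u>0$ is smooth, $\int d\sigma=2\pi$, and (2) holds, then*
$$0\le\delta\le\tfrac32F .$$

*Proof.* We regard $\sigma$ as a coordinate in $\mathbb R/2\pi\mathbb Z$.

**Lower bound.** For complex functions on $S^1$ let
$$Q(\phi)=\int_0^{2\pi}\big(|\phi'|^2-|\phi|^2\big)\,d\theta .$$
By Fourier series, $Q(\phi)\ge0$ whenever $\int\phi\,d\theta=0$. Take $\phi=ue^{i\sigma}$. Then $\phi'=(u'+iu^{-1})e^{i\sigma}$, and
$$Q(\phi)=\int\big(u'^2+u^{-2}-u^2\big)\,d\theta=\int(1-\kappa)\,d\sigma=2\pi\delta,
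\qquad \int\phi\,u^{-3}d\theta=\int e^{i\sigma}d\sigma=0 .$$
The function
$$h(\theta)=\int_0^\theta\sin(\theta-x)\,u(x)^{-3}\,dx$$
solves $h''+h=u^{-3}$. It is $2\pi$-periodic by (2), and it is positive for $0<|\theta|\le\pi$. We can therefore choose $c\in\mathbb C$ with $\int(\phi-ch)\,d\theta=0$. Integrating by parts,
$$0\le Q(\phi-ch)=Q(\phi)+2\operatorname{Re}\Big(\bar c\int\phi\,u^{-3}d\theta\Big)-|c|^2\int h\,u^{-3}d\theta\le2\pi\delta .$$

**Upper bound.** Write $\hat y_n=\langle ye^{-in\sigma}\rangle$ for Fourier coefficients in the variable $\sigma$. Consider the functions
$$z=\frac{ae^{i\theta}+be^{-i\theta}}{u},\qquad a,b\in\mathbb C .$$
By (4) they solve $z_{\sigma\sigma}+\kappa z=0$, and by (2) they have $\hat z_0=0$. They form a two-dimensional space, so we can choose one with $\hat z_{-1}=0$ and $\langle|z|^2\rangle=1$. Then
$$z=\hat z_1e^{i\sigma}+\zeta,\qquad \zeta=\sum_{|n|\ge2}\hat z_ne^{in\sigma}.$$
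Let $m=\max|\zeta|$. Since $\sum_{|n|\ge2}(n^2-1)^{-1}=\frac32$, Cauchy–Schwarz and the equation for $z$ give
$$\tfrac23m^2\le\sum_{|n|\ge2}(n^2-1)|\hat z_n|^2=\langle|z_\sigma|^2\rangle-1=\langle\kappa|z|^2\rangle-1=\langle f|z|^2\rangle-\delta . \tag{5}$$
Now $\langle f\rangle=0$, $\big||z|-|\hat z_1|\big|\le m$ and $|\hat z_1|\le1$. So (5) yields
$$\delta+\tfrac23m^2\le\big\langle f\,(|z|^2-|\hat z_1|^2)\big\rangle\le m\,\big\langle|f|\,(|z|+|\hat z_1|)\big\rangle\le2m\sqrt F. \tag{6}$$
Since $2m\sqrt F\le\frac23m^2+\frac32F$, we obtain $\delta\le\frac32F$. ∎

## 4. Proof of the Theorem

Let $u$ be the solution of (3) on $[0,T)$. By Section 2, the Lemma applies at every time.

**Evolution of $\delta$ and $F$.** By (3) and (4),
$$\dot\kappa=3f\kappa+u^3\big((uf)''+uf\big)=f_{\sigma\sigma}+4\kappa f .$$
For any smooth $y$ we have $\frac d{d\tau}\langle y\rangle=\langle\dot y-2fy\rangle$. Using $\langle f\rangle=0$, we get
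$$\dot\delta=-2\langle\kappa f\rangle=-2F, \tag{7}$$
$$\dot F=\langle2f\dot\kappa-2f^3\rangle=-2\langle f_\sigma^2\rangle+8(1-\delta)F+6\langle f^3\rangle . \tag{8}$$
To estimate the three terms in (8), we use
$$M^2\le\Big(\sum_{n\ne0}|\hat f_n|\Big)^2\le\frac{\pi^2}3\langle f_\sigma^2\rangle\le4\langle f_\sigma^2\rangle,
\qquad \delta\ge0,\qquad
6\langle f^3\rangle\le6MF\le\tfrac14M^2+36F^2 .$$
Hence
$$\dot F\le-\tfrac14M^2+8F+36F^2. \tag{9}$$

**The Lyapunov function.** Let $H=(1+F)e^{18\delta}-1$. The exponent is chosen so that (7) cancels the term $36F^2$ in (9):
$$\dot H=e^{18\delta}\big(\dot F-36F-36F^2\big)\le-e^{18\delta}\big(\tfrac14M^2+28F\big).$$
By the Lemma and the inequality $1-e^{-x}\le x$,
$$F\le H=e^{18\delta}\big(F+1-e^{-18\delta}\big)\le e^{18\delta}(F+18\delta)\le28\,e^{18\delta}F .$$
Since $e^{18\delta}\ge1$, it follows that $\dot H+H+\frac14M^2\le0$. Multiplying by $e^\tau$ and integrating gives
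$$e^\tau H(\tau)+\frac14\int_0^\tau e^sM(s)^2\,ds\le H(0)\qquad(0\le\tau<T). \tag{10}$$

**Global existence and convergence.** Let $0\le\tau_1\le\tau_2<T$. By (3), Cauchy–Schwarz and (10),
$$\|\log u(\tau_2)-\log u(\tau_1)\|_\infty\le\int_{\tau_1}^{\tau_2}M\,ds\le2\sqrt{H(0)}\;e^{-\tau_1/2}. \tag{11}$$
Taking $\tau_1=0$ shows that $\log u$ is bounded on $[0,T)$. Also $0\le\delta\le\delta(0)$ by (7). So $T=\infty$ by (L).

By (11), $\log u(\tau)$ is uniformly Cauchy as $\tau\to\infty$. It therefore converges to $\log u_\infty$ for some continuous $u_\infty>0$, and
$$\|\log u-\log u_\infty\|_\infty\le2\sqrt{H(0)}\,e^{-\tau/2}=2\sqrt{H(0)}\,e^{-t/8}.$$

**The limit.** By (10), $F\le H\to0$, and then $\delta\to0$ by the Lemma. The measures $d\sigma$ and $d\theta$ are uniformly comparable, so $\kappa=1-\delta+f\to1$ in $L^2(d\theta)$. Passing to the limit in $u''+u=\kappa u^{-3}$ gives
$$u_\infty''+u_\infty=u_\infty^{-3}$$
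in the sense of distributions. Since $u_\infty$ is continuous and positive, this equation shows that it is smooth and that $g_\infty$ has curvature $1$. ∎

## 5. Complement: a better rate

The linearization of (3) at $u\equiv1$, on functions of mean zero, is $\dot\eta=\eta''+4\eta$. Its slowest decaying mode decays like $e^{-5\tau}$, or like $e^{-12\tau}$ among $\pi$-periodic functions. The estimates above also give these rates for the nonlinear flow.

**Proposition.** *In the Theorem, with a different constant $C=C(g_0)$, one may replace $e^{-t/8}$ by $e^{-5t/4}$ if $\alpha=1$, and by $e^{-3t}$ if $\alpha=4$.*

*Proof.* At a fixed time, take $z$, $\zeta$ and $m$ as in the Lemma. From (6) and $\delta\ge0$ we get $m\le3\sqrt F$.

The Fourier coefficients of $fz=-z_{\sigma\sigma}-(1-\delta)z$ with indices $0$ and $-1$ vanish. Since $fz=\hat z_1fe^{i\sigma}+f\zeta$, it follows that $|\hat z_1\hat f_{-j}|\le m\sqrt F$ for $j=1,2$. We also have $1\le|\hat z_1|+m$ and $|\hat f_{j}|=|\hat f_{-j}|\le\sqrt F$. Therefore
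$$|\hat f_{\pm1}|,\ |\hat f_{\pm2}|\le2m\sqrt F\le6F .$$

Put $N=3$ in general. If $u$ is $\pi$-periodic, then $f$ is $\pi$-periodic in $\sigma$ and $\hat f_{\pm3}=0$, and we put $N=4$. In both cases
$$\langle f_\sigma^2\rangle\ge N^2(F-144F^2).$$
With $\mu=N^2-4$, equation (8) now gives
$$\dot F\le\big(-2\mu+6M+288N^2F\big)F .$$
By (10) and (11), $F$ and $M$ are integrable on $[0,\infty)$. Hence $F\le Ce^{-2\mu\tau}$.

Integrating (9) gives $\int_\tau^{\tau+1}M^2\,ds\le Ce^{-2\mu\tau}$. Cauchy–Schwarz and summation over unit intervals then yield
$$\|\log u(\tau)-\log u_\infty\|_\infty\le\int_\tau^\infty M\,ds\le Ce^{-\mu\tau}.$$
Since $\tau=t/4$ and $\mu$ equals $5$ or $12$ respectively, this is the claim. ∎

## References

1. B. Andrews, *Contraction of convex hypersurfaces by their affine normal*, J. Differential Geom. 43 (1996), 207–230.
2. B. Andrews, *The affine curve-lengthening flow*, J. Reine Angew. Math. 506 (1999), 43–83.
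3. B. Andrews, B. Chow, C. Guenther and M. Langford, *Extrinsic Geometric Flows*, Grad. Stud. Math. 206, Amer. Math. Soc., 2020.
4. R. Benguria and M. Loss, *Connection between the Lieb–Thirring conjecture for Schrödinger operators and an isoperimetric problem for ovals on the plane*, Contemp. Math. 362 (2004), 53–61.
5. J. Bernstein and T. Mettler, *One-dimensional projective structures, convex curves and the ovals of Benguria & Loss*, arXiv:1403.8000.
6. M. N. Ivaki, *Centro-affine curvature flows on centrally symmetric convex curves*, arXiv:1205.6456.
7. O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.
8. T. Nagasawa and K. Nakamura, *Interpolation inequalities between the deviation of curvature and the isoperimetric ratio with applications to geometric flows*, arXiv:1811.10164.
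9. Y. Ni and M. Zhu, *One dimensional conformal metric flows*, arXiv:math/0611319.
10. Y. Ni and M. Zhu, *Steady states for one dimensional conformal metric flows*, arXiv:math/0611254.
11. G. Sapiro and A. Tannenbaum, *On affine plane curve evolution*, J. Funct. Anal. 119 (1994), 79–120.
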